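\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
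\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\DT}{\operatorname{DT}}

\title[Primary DT invariants of linear systems]{Primary Donaldson--Thomas invariants of linear systems and quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two dimensional sheaves on a threefold, supported on the members of a linear system of surfaces with $p_g=q=0$. We compute their DT invariants with arbitrary insertions built from the first three Chern classes of the universal sheaf, and show that the generating series are quasimodular. The members must be normal. They may have isolated singularities of any type, subject to a dimension bound when the resolution is irregular. The formula of Gholampour and Sheshmani is the case of a single nonsingular member. Examples show that the theorem fails for the fourth Chern class, and also when reducible members are allowed.
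\end{abstract}

\maketitle

\section{Introduction}

Counts of sheaves supported on the divisors of a threefold are expected to be modular, by S-duality \cite{MSW}. Gholampour and Sheshmani \cite{GS} proved this for certain linear systems $|L|$ of surfaces with $p_g=q=0$. There the virtual dimension is $\dim|L|$, and their invariant is the integral of the top power of the hyperplane class of $|L|$. It is computed on one nonsingular member, where the formula of Carlsson and Okounkov \cite{CO} gives a theta series divided by a power of $\eta$.

This is only one of the intersection numbers on the virtual class. We compute all the \emph{primary} ones, that is, those formed from K\"unneth components of $c_1,c_2,c_3$ of the universal sheaf. They include the analogues of Donaldson's $\mu$-classes and the classes pulled back from the intermediate Jacobian. These integrals cannot be moved away from the singular members, over which the moduli space may be singular and have extra components. Theorem \ref{main} gives a closed formula for them when the members are normal and satisfy a dimension condition, which is automatic for rational singularities. The eta function acquires an argument depending on a cohomology class of the threefold, and the theta series acquires polynomial coefficients.

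The proof localizes each component of the obstruction cone at the zeros of a $C^\infty$ vector field along the surfaces. This is a topological variant of the cosection localization of Kiem and Li \cite{KL}. The use of a topological factorization over powers of the threefold is in the spirit of J.~Li's work on zero dimensional DT invariants \cite{Li}. No calculation at a singular point is needed.

Singular members also occur in Sheshmani's recent work on the quintic \cite{Sh}. It treats invariants without insertions, by computing Behrend weights at points of types $A_n$ and $D_4$. For insertions on the Hilbert schemes of one fixed nonsingular surface see \cite{CO,Mo}.

Two natural strengthenings of Theorem \ref{main} are false. Quasimodularity fails for insertions of $\ch_4$ (Example \ref{ex:ch4}). The theorem also fails for linear systems with reducible members, even under all the hypotheses of \cite{GS} (Example \ref{ex:red}). We do not treat surfaces with $p_g>0$.

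\section{Statement of the result}

We work over $\CC$, and (co)homology has rational coefficients unless indicated. Let $X$ be a nonsingular projective threefold with $H^1(\OO_X)=H^2(\OO_X)=0$. Fix an ample class $h$ and a line bundle $L$.

\begin{assumption}\label{A1}
The system $|L|$ has a nonsingular connected member, and
$$H^0(L\otimes K_X)=H^1(L\otimes K_X)=0,\qquad H^1(L)=H^2(L)=0.$$
\end{assumption}

This follows from the hypotheses of \cite{GS}, by Lemma 1 there. We do not need global generation, nor the inequalities and the coprimality condition of \cite{GS}.

\begin{lemma}\label{van}
Every $S\in|L|$ has $H^j(\OO_S)=H^j(L|_S)=0$ for $j=1,2$. Moreover $\dim|L|=v:=1-K_X\cdot L^2/2$.
\end{lemma}

\begin{proof}
Since $L$ is effective, $H^3(\OO_X)=H^0(K_X)^*=0$. Hence for $j=1,2$ we have $H^j(\OO_S)\cong H^{2-j}(L\otimes K_X)^*$ and $H^j(L|_S)\cong H^j(L)$. Riemann--Roch on a nonsingular connected member gives $\dim|L|=\chi(L|_S)=v$.
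\end{proof}

Let $\M$ be the moduli space of Gieseker semistable sheaves with Chern character $(0,L,\gamma,\xi)$. Let $\rho\colon\M\to|L|$ send a sheaf to its divisor, as in \cite{GS}. Let $U\subset|L|$ be the open set of irreducible normal members. A point $F$ of $\M_U=\rho^{-1}(U)$ is a rank one torsion free sheaf on some $S\in U$. It is stable, and
$$\Ext^3(F,F)\cong H^0(K_X|_S)^*\cong H^2(L|_S)=0 .$$
So $\M_U$ has a perfect obstruction theory of virtual dimension $v$, with obstruction spaces $\Ext^2(F,F)$ \cite[Theorem 3.30]{T}.

Fix a linear subspace $\iota\colon P\hookrightarrow|L|$ of dimension $k$, with hyperplane class $H$.

\begin{assumption}\label{A2}
All members of $P$ are irreducible and normal, and the general one is nonsingular. For each $j\ge1$, the members with a resolution of irregularity at least $j$ lie in a closed subset of $P$ of dimension less than $k-j$.
\end{assumption}

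The second condition is empty if the members have rational singularities. The assumption holds when $P$ is one nonsingular connected member. It holds for the complete system of hyperplane sections of any nonsingular hypersurface of degree at most $3$ in $\PP^4$. It also holds for a general system of cubic surfaces in $\PP^3$ with $k\le5$.

The scheme $\M_P=\rho^{-1}(P)$ is projective, and we put
$$[\M_P]^{vir}=\iota^![\M_U]^{vir}\in A_k(\M_P).$$
Whenever all of $\M$ has a virtual class, this pushes forward to $H^{v-k}\cap[\M]^{vir}$.

Let $i\colon S\hookrightarrow X$ be a general member of $P$. By Lemma \ref{van}, $\Pic(S)=H^2(S,\Z)$. Put
$$\Lambda=\ker\big(i_*\colon H^2(S)\to H^4(X)\big),\qquad
\Lambda_\gamma=\{\beta\in H^2(S,\Z): i_*\beta=\gamma+L^2/2\}.$$
The space $\Lambda$ is the orthogonal complement of the image of $H^2(X)$, so it is negative definite. If $\Lambda_\gamma\neq\emptyset$, orthogonal projection therefore gives a class $B\in H^2(X)$ with $B\cdot L=\gamma+L^2/2$. We fix one. Then
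$$\bar\beta:=\beta-B|_S$$
lies in $\Lambda$ for every $\beta\in\Lambda_\gamma$. If $\Lambda_\gamma=\emptyset$ we take $B=0$.

We write $\pi$ for any projection along $X$, and omit pullbacks. Let $\D\subset X\times P$ be the universal divisor. We denote by $N$ both $\OO(\D)$ and its class $L+H$. Set
$$\e=N^3+c_2(X)N\in H^6(X\times P),\qquad \delta=\pi_*\e=L^3+c_2(X)\cdot L .$$
By adjunction, $\delta$ is the number $\delta(L)=e(S)-K_S\cdot L+L^3$ of \cite{GS}.

The insertions come from the normalized Chern character of the universal sheaf $\F$,
$$\m=\m_1+\m_2+\cdots=\ch(\F)\,e^{N/2-B-\ell}\,\big(1+c_2(X)/24\big),\qquad \m_j\in H^{2j}(X\times\M_P).$$
Here $\ell\in H^2(\M_P)$ is determined by $\pi_*(h^2\m_2)=0$. The class $\m$ is unchanged when $\F$ is tensored with a line bundle from the base, and it is defined even when $\F$ is only a twisted sheaf. We have $\m_1=N$.

A \emph{primary insertion} is a polynomial in $H$ and the classes $\pi_*(\alpha\m_2)$, $\pi_*(\alpha\m_3)$ with $\alpha\in H^*(X)$. For instance, $c_1$ and $c_2$ of the virtual tangent bundle are primary, by Grothendieck--Riemann--Roch.

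\begin{defn}
Let $\{\alpha_j\}$ be a homogeneous basis of $H^*(X)$. Put $x=\sum x_j\alpha_j$ and $y=\sum y_j\alpha_j$, where $x_j,y_j$ are formal variables of the same parity as $\alpha_j$. The generating series of primary invariants is
$$\DT_{P,\gamma}(x,y,z;q)=\sum_\xi q^{-\pi_*\m_3}\int_{[\M_P]^{vir}}e^{zH}\exp\pi_*\big(x\,\m_2-y\,\m_3\big).$$
The exponent $-\pi_*\m_3$ is the rational number $-\xi$ plus a constant.
\end{defn}

The answer involves only line bundles on the nonsingular parts of the members. Let $\Sigma\subset\D$ be the set of singular points of the fibers, which is finite over $P$, and let $\D^\circ=\D\setminus\Sigma$. Subscripts denote base change. Let $V$ be a nonsingular variety over $P$. Then $\D_V^\circ\to V$ is smooth with irreducible fibers. So a line bundle on its generic fiber extends to $\D^\circ_V$, uniquely up to $\Pic(V)$. If $V$ dominates $P$, then $\Sigma_V$ has codimension at least $4$ in $X\times V$, and hence
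\begin{equation}\label{purity}
H^m(X\times V)\cong H^m\big((X\times V)\setminus\Sigma_V\big)\qquad(m\le6).
\end{equation}
In this case the inclusion $i$ of $\D_V^\circ$ gives maps $i_*\colon H^m(\D_V^\circ)\to H^{m+2}(X\times V)$ for $m\le4$.

The Picard group of the geometric generic fiber of $\D\to P$ is $H^2(S,\Z)$. Its generators are defined over an extension of $\CC(P)$ of some finite degree $d$. Let $T\to P$ be a nonsingular projective model of this extension. Each $\beta\in H^2(S,\Z)$ gives a line bundle $\N_\beta$ on $\D_T^\circ$. Define
$$b_\beta=c_1(\N_\beta)-B-\ell_\beta\in H^2(\D_T^\circ),$$
where $\ell_\beta\in H^2(T)$ is determined by $\pi_*(h^2\,i_*b_\beta)=0$. The normalization removes the ambiguity in $\N_\beta$, so $b_\beta$ is a linear function of $\bar\beta$.

Write $\phi(q)=\prod_{n>0}(1-q^n)$, $\eta=q^{1/24}\phi$ and $D=q\frac{d}{dq}$. With the Eisenstein series $E_2=24D\log\eta$, we have
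\begin{equation}\label{taylor}
\log\eta(qe^y)=\log\eta(q)+\frac1{24}\sum_{j\ge1}\frac{y^j}{j!}D^{j-1}E_2 .
\end{equation}
A \emph{quasimodular form} is a polynomial in $E_2$ whose coefficients are holomorphic modular forms, of integral or half integral weight, for a congruence subgroup.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the series $\DT_{P,\gamma}(x,y,z;q)$ equals
$$\frac1d\sum_{\beta\in\Lambda_\gamma}q^{-\bar\beta^2/2}\int_Te^{zH}\exp\pi_*\Big(x\,i_*b_\beta-\tfrac12\,y\,i_*(b_\beta^2)-\e\,\log\eta(qe^y)\Big).$$
The coefficient of any monomial of degree $r$ in the $x_j$, degree $s$ in the $y_j$ and any degree in $z$ is $\eta^{-\delta}$ times a quasimodular form of weight $\frac12\dim\Lambda+r+2s$.
\end{theorem}

For $k=0$ and $x=y=0$ the formula reads $\eta^{-\delta}\sum_\beta q^{-\bar\beta^2/2}$. This is \cite[Theorem 1]{GS}, with the exponents of $q$ normalized so that the theta series converges. In general each integral over $T$ contributes a polynomial in $\beta$ of bounded degree. So finitely many line bundles determine an invariant for all $\xi$.

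\section{Proof of Theorem \ref{main}}

\subsection{Local obstructions}

\begin{lemma}\label{structure}
Let $\F$ be a flat family of sheaves in $\M_U$ over a scheme $V$. Away from the singular points of the supports, $\F=i_*(\N\otimes I_\ZZ)$. Here $\N$ is a line bundle on the divisor of $\F$, and $\ZZ$ is a closed subscheme which is flat and quasi-finite over $V$.
\end{lemma}

\begin{proof}
The equation of the divisor kills $\F$ at the generic points of the fibers. By flatness and purity it kills $\F$ everywhere. Where the divisor is smooth over $V$, the sheaf has local resolutions $0\to\OO^m\to\OO^{m+1}\to\F\to0$ on the divisor, exact on each fiber. The maximal minors map $\F$ to its determinant $\N$. This map is injective with finite colength on each fiber, so its cokernel is flat and quasi-finite.
\end{proof}

Suppose $V$ is nonsingular and lies over $P$, and put $b=c_1(\N)-B-\ell$. Since $e^{N/2}(1-e^{-N})/N=1+N^2/24+\cdots$, Grothendieck--Riemann--Roch gives
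\begin{equation}\label{grr}
\m_2=i_*b,\qquad \m_3=\tfrac12i_*(b^2)-[\ZZ]+\e/24\qquad\text{on }(X\times V)\setminus\Sigma_V .
\end{equation}

For a single sheaf $F$ with support $S$, denote the finite subscheme of Lemma \ref{structure} by $Z_F$. It lies in the nonsingular locus of $S$. On that locus write $F=i_*G$. There is an exact triangle
$$i_*R\sHom_S(G,G)\to R\sHom_X(F,F)\to i_*R\sHom_S(G,G\otimes N)[-1],$$
and $G$ has homological dimension at most one. Together with the isomorphism $\sExt^1_S(I_Z,I_Z)\cong\sHom_S(I_Z,\OO_Z)$, this gives
\begin{equation}\label{ob}
\Ob_F:=\bigoplus_{a\in Z_F}\sExt^2_X(F,F)_a\cong\Hom_S(I_{Z_F},\OO_{Z_F}\otimes N).
\end{equation}
The same identification holds in families. Once $N$ is trivialized near $Z_F$, the right side is the tangent space of the Hilbert scheme of points. In particular, a germ $u$ of a section of $T_S\otimes N$ at $a\in Z_F$ gives an element $[u]\in\Ob_F$. It moves the part of $Z_F$ at $a$ along $u$ and fixes the rest.

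Choose a global resolution of the obstruction theory. It gives a vector bundle $\EE$ on $\M_U$, with surjections $\EE_F\to\Ext^2(F,F)$, and a cone $C\subset\EE$ of pure dimension $\rk\EE+v$. The virtual class is $0^![C]$, where $0$ is the zero section \cite{BF}.

\begin{lemma}\label{cone}
For every $F\in\M_U$, the map $\EE_F\to\Ext^2(F,F)\to\Ob_F$ is surjective and sends the fiber $C_F$ to zero.
\end{lemma}

\begin{proof}
The sheaf $\sExt^1_X(F,F)$ is an $\OO_S$-module which agrees with $L|_S$ outside a finite set. So its $H^2$ vanishes by Lemma \ref{van}. The local to global spectral sequence shows that $\Ext^2(F,F)\to H^0(\sExt^2_X(F,F))$ is onto. As $\sExt^2_X(F,F)$ has finite support, $\Ob_F$ is a direct summand of the target.

By \cite[Proposition 4.7]{BF}, the image in $\Ext^2(F,F)$ of any point of $C_F$ is the obstruction to lifting some deformation of $F$ along a small extension of Artin rings. Its component at $a\in Z_F$ is the obstruction to lifting the stalk at $a$. By the proof of Lemma \ref{structure}, the deformed stalk is the cokernel of an $(m+1)\times m$ matrix on a smooth divisor. Lifting the equation and the matrix gives a flat lift. So this component is zero.
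\end{proof}

Over the open set of nonsingular members the relative Picard scheme is \'etale, by Lemma \ref{van}. By Lemma \ref{structure}, $\M_U$ is there, \'etale locally on the base, a disjoint union of relative Hilbert schemes of points; see also \cite[Section 3]{GS}. These are smooth over the base. Hence over this open set $C$ is a subbundle of $\EE$. On $\Hilb^n$ the quotient $\EE/C$ has rank $2n$, so by Lemma \ref{cone} its fibers are the spaces $\Ob_F$.

Let $P_{sm}\subset P$ be the set of nonsingular members. Excision now gives
\begin{equation}\label{split}
\iota^![C]=\big[\,\overline{C|_{P_{sm}}}\,\big]+\sum_\nu m_\nu[C_\nu]\quad\text{in }A_{\rk\EE+k}(C|_P),
\end{equation}
where the $C_\nu\subset C$ are subvarieties lying over $P\setminus P_{sm}$. Applying $0^!$ to \eqref{split} gives $[\M_P]^{vir}$. We will show that the $C_\nu$ contribute nothing to primary invariants, and then evaluate the first term.

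\subsection{A continuous cosection}

Let $\TT=T_{\D/P}\otimes N$, a rank two bundle on $\D^\circ$. The normal bundle sequence gives $c_2(\TT)=N^2+c_2(X)$, so $i_*c_2(\TT)=\e$. We use the standard facts on dimension and triangulation of semialgebraic sets \cite{BCR}. Dimensions of such sets are real dimensions.

\begin{lemma}\label{field}
There is a $C^\infty$ semialgebraic section $w$ of $\TT$ with the following properties.
\begin{enumerate}
\item The compact set $Y=\Sigma\cup\{w=0\}$ has finite fibers over $P$.
\item Outside a closed semialgebraic subset of $P$ of dimension less than $2k$, each member is nonsingular and the restriction of $w$ to it has only nondegenerate zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sufficiently ample $A$ on $\D$, there is a finite dimensional space of algebraic sections of $\TT\otimes A$ which surjects onto the sum of the fibers at any $2k+1$ distinct points of $\D^\circ$. The Fubini--Study metric turns conjugates of sections of $A$ into sections of $A^*$. The products span a finite dimensional space of $C^\infty$ semialgebraic sections of $\TT$ with the same surjectivity property. Let $w$ be a general element.

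By Sard's theorem $w$ is transverse to the zero section. For the same reason, the tuples of $2k+1$ distinct zeros lying in a common fiber form a set of dimension at most $2k$. An infinite fiber of $\{w=0\}$ would contain an arc, and so give a $(2k+1)$-dimensional set of such tuples. This proves (1). Sard's theorem for $\{w=0\}\to P$ gives (2).
\end{proof}

\begin{lemma}\label{cosection}
Let $Y^+$ be an open neighborhood of $Y$ in $\D$. There are linear forms $\sigma_F\colon\Ob_F\to\CC$ for $F\in\M_P$, inducing a continuous function $\sigma$ on $\EE|_{\M_P}$, such that
\begin{equation}\label{pos}
\operatorname{Re}\sigma_F[u]>0\quad\text{for all $a\in Z_F\setminus Y^+$ and all germs $u$ at $a$ with $u(a)=w(a)$.}
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{pos} is convex. By a partition of unity, it is enough to construct $\sigma$ in an analytic neighborhood of a given $F_0$.

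Around the points of $Z_{F_0}\setminus Y$ choose small disjoint balls $\Delta_j\subset\D^\circ\setminus Y$. On each ball trivialize $N$ and choose a holomorphic function $g_j$ with $\operatorname{Re}dg_j(w)>0$. For $F$ near $F_0$ we have $Z_F\subset Y^+\cup\bigcup_j\Delta_j$, and the schemes $Z_F\cap\Delta_j$ form a finite flat family.

Using \eqref{ob}, let $\sigma_F$ be the differential of the function
$$Z\longmapsto\sum_j\operatorname{tr}\big(g_j\colon\OO_{Z\cap\Delta_j}\to\OO_{Z\cap\Delta_j}\big)$$
on the Hilbert scheme. This depends holomorphically on $F$. If $a\in Z_F\cap\Delta_j$, then $\sigma_F[u]$ is $dg_j(u(a))$ times the length of $Z_F$ at $a$. So \eqref{pos} holds.
\end{proof}

Let $\sigma^\sharp$ be the continuous section of $\EE|_{\M_P}$ dual to $\sigma$ under a Hermitian metric. By Lemma \ref{cone}, $\sigma$ vanishes on $C$, and it is nonzero on $\EE_F$ unless $Z_F\subset Y^+$. Since $\sigma(\sigma^\sharp)=|\sigma|^2$, we get
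\begin{equation}\label{avoid}
\sigma^\sharp(F)\in C\ \Longrightarrow\ Z_F\subset Y^+ .
\end{equation}

We will apply this twice, to the following data:
\begin{itemize}
\item nonsingular projective varieties and morphisms $V\to T'\to P$, with a family of sheaves on $V$ giving a $P$-morphism $V\to\M_P$;
\item morphisms $a_1,\dots,a_n\colon V\to X$ which list the points of $Z_F$, with multiplicity, at the general point of $V$;
\item a subvariety $C'\subset\EE_V$ of dimension $\rk\EE+k$ which maps into $C$.
\end{itemize}
Let $f\colon V\to X^n\times T'$ be the resulting map. By flatness, $[\ZZ]$ is the sum of the graphs of the $a_j$ outside $\Sigma_V$. Let $Y^n_{T'}\subset X^n\times T'$ be the $n$-th fiber power of $Y_{T'}$ over $T'$. It is compact and semialgebraic, of dimension at most $2\dim_\CC T'$.

\begin{lemma}\label{localize}
The class $f_*0^![C']$ lies in the image of $H_{2k}(Y^n_{T'})$.
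\end{lemma}

\begin{proof}
Take an open neighborhood $W$ of $Y^n_{T'}$ which deformation retracts onto it. By compactness we can choose $Y^+$ so small that its fiber power lies in $W$.

The class $0^![C']$ is Poincar\'e dual to the pullback of the class of $C'$ by $\sigma^\sharp$. So it is localized on $(\sigma^\sharp)^{-1}(C')$. At any point of $V$, each $a_j$ is either a singular point of the support or a point of $Z_F$. By \eqref{avoid}, $f$ therefore maps $(\sigma^\sharp)^{-1}(C')$ into $W$. We obtain a lift of $f_*0^![C']$ to $H_{2k}(W)=H_{2k}(Y^n_{T'})$.
\end{proof}

\subsection{Components over singular members}

\begin{prop}\label{vertical}
Every primary insertion integrates to zero on each $0^![C_\nu]$.
\end{prop}

\begin{proof}
Let $V_0\subset\M_P$ be the closure of the image of $C_\nu$, and let $P'\subsetneq P$ be the image of $V_0$. Let $\widetilde S$ be a resolution of the geometric generic member of $P'$, and let $g$ be its irregularity. Then $\dim P'+g<k$. This is clear for $g=0$, and it is Assumption \ref{A2} for $g>0$.

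At the geometric generic point of $V_0$, the line bundle $\N$ of Lemma \ref{structure} extends to $\widetilde S$. It gives a point of the $g$-dimensional scheme $\Pic(\widetilde S)$. So $\N$ is defined over a finitely generated extension of $\CC(P')$, inside $\overline{\CC(V_0)}$, of transcendence degree at most $g$. After a finite extension, the singular points of the member are rational over this field too. Let $T'\to P'$ be a nonsingular projective model of the field on which these points give morphisms $T'\to X$. Then $\dim T'<k$, and $\N$ extends to a line bundle $\N'$ on $\D^\circ_{T'}$.

Choose a generically finite map $V\to V_0$, with $V$ nonsingular and projective, such that $V$ carries a family $\F$, a dominant morphism to $T'$, and morphisms $a_j$ as above. Let $C'$ be a component of $C_\nu\times_{V_0}V$ dominating $C_\nu$. It is generically finite over $C_\nu$, so it suffices to treat $0^![C']$.

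We claim that $\ch_j(\F)$ is pulled back by $\mathrm{id}_X\times f$ for $j\le3$. After twisting by a line bundle from $V$, we have $\F=i_*(\N'\otimes I_\ZZ)$ outside $\Sigma_V$. The class $\ch(i_*\N')$ on $(X\times T')\setminus\Sigma_{T'}$ is algebraic, so it extends to $X\times T'$. The graphs of the $a_j$ are pullbacks of diagonals. This proves the claim modulo classes of degree at most $6$ supported on $\Sigma_V$. As $\Sigma_V$ is finite over $V$, such classes are spanned by its components of codimension $3$, which are those dominating $V$. These are the graphs of the singular points, and they are pulled back from $X\times T'$. The claim follows.

Hence every primary insertion on $V$ is pulled back by $f$. But $\dim Y^n_{T'}<2k$, so $f_*0^![C']=0$ by Lemma \ref{localize}.
\end{proof}

\subsection{The main components}

Over a dense open set $T_0\subset T$, the pullback of $\M_P$ is the disjoint union of the schemes $\Hilb^n(\D_{T_0}/T_0)$ parametrizing the sheaves $\N_\beta\otimes I_Z$. By \eqref{grr}, the union is over the finitely many pairs $(\beta,n)$ with $\beta\in\Lambda_\gamma$ and
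\begin{equation}\label{exponent}
-\pi_*\m_3=n-\bar\beta^2/2-\delta/24 .
\end{equation}

Fix such a pair. Let $V$ be a nonsingular projective model of the $n$-th fiber power of $\D_{T_0}\to T_0$, on which the maps to $\M_P$ and to $X^n\times T$ are morphisms. A universal family exists at the generic point of $V$, and hence on $V$, because $V$ is nonsingular. Let $C_{\beta,n}\subset\EE_V$ be the closure of the pullback of the subbundle $C$ over $T_0$. These are data as in Lemma \ref{localize}, with $T'=T$. The first term of \eqref{split} is the pushforward of
\begin{equation}\label{cover}
\sum_{(\beta,n)}\frac1{d\,n!}\,[C_{\beta,n}].
\end{equation}

Define numbers $\kappa_m$ by $\sum_{m\ge1}\kappa_mq^m/m!=-\log\phi(q)$. For a nonempty subset $J\subset\{1,\dots,n\}$, push $\e$ forward along the diagonal $X\times T\to X^J\times T$, and let $\e_J$ be the pullback of the result to $X^n\times T$.

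\begin{prop}\label{horizontal}
The class $f_*0^![C_{\beta,n}]$ is Poincar\'e dual to
$$\sum_\Pi\ \prod_{J\in\Pi}\kappa_{|J|}\,\e_J,$$
where $\Pi$ runs over the partitions of the set $\{1,\dots,n\}$.
\end{prop}

\begin{proof}
\emph{Reduction to one nonsingular member.} Both classes lift to $H_{2k}(Y^n_T)$. For the first this is Lemma \ref{localize}. For the second, $w$ localizes $i_*c_2(\TT)$ on $Y_T\setminus\Sigma_T$. Since $\Sigma_T$ has codimension at least $4$, this extends uniquely to a lift of $\e$ to cohomology with supports in $Y_T$. Each product $\prod_{J\in\Pi}\e_J$ then has support in $Y^n_T$.

By Lemma \ref{field}, there is an open semialgebraic set $T_1\subset T_0$, with complement in $T$ of dimension less than $2k$, over which $w$ has nondegenerate zeros on each fiber. Over $T_1$ the map $Y_T^n\to T$ is a finite covering, and the rest of $Y_T^n$ has dimension less than $2k$. So a class in $H_{2k}(Y^n_T)$ is determined by its multiplicities along the sheets of this covering. It suffices to compare these over one general point $t$ in each of the finitely many components of $T_1$.

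Let $S$ be the member at such a point $t$. Choose small disjoint balls $\Delta_c\subset S$ about the zeros $c$ of $w|_S$, and let $\epsilon(c)=\pm1$ be the index of $c$. In Lemma \ref{localize}, take $W$ so small that it separates the points of $Y^n_T$ over $t$. Take $Y^+$ so small that $Y^+\cap S$ is relatively compact in $\bigcup_c\Delta_c$. We do this for all the chosen $t$ at once. The multiplicities are then the local intersection numbers with the fiber $X^n\times\{t\}$.

Consider a point $(c_1,\dots,c_n)$ of $Y^n_T$ over $t$, in which each zero $c$ occurs $n_c$ times. The part of the fiber $V_t$ lying over $\prod_j\Delta_{c_j}$ maps properly, with degree $\prod_cn_c!$, onto the open set $\prod_c\Delta_c^{[n_c]}\subset S^{[n]}$. On $S^{[n]}$ we have $\EE/C=\Ob$. So the multiplicity of $f_*0^![C_{\beta,n}]$ at this point is $\prod_cn_c!$ times the index of the section $\sigma^\sharp$ of $\Ob$ on $\prod_c\Delta_c^{[n_c]}$. We call the latter the index of $\sigma$.

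\emph{The local index.} A cosection satisfying \eqref{pos} on this open set is nonzero outside a fixed compact set. Such cosections form a convex set, so they all have the same index. The construction of Lemma \ref{cosection} gives one which is a sum of cosections on the factors $\Delta_c^{[n_c]}$. Hence the index is a product of local indices, one for each $c$.

A local index does not change when the ball is shrunk. It also does not change when $w$ is deformed without acquiring other zeros, since the construction works with parameters. We may thus deform $w$ to its linear part. As $GL_4(\mathbb R)$ has two components, the local index is a universal number $A_{\epsilon(c)}(n_c)$.

Put $\mathsf A_\pm=\sum_mA_\pm(m)q^m$, a series with constant term $1$. The same reasoning applies to the tangent bundle of $(\PP^2)^{[n]}$ and a $C^\infty$ vector field on $\PP^2$ with $\nu_\pm$ nondegenerate zeros of index $\pm1$. With G\"ottsche's formula \cite{G} it gives
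$$\mathsf A_+^{\nu_+}\mathsf A_-^{\nu_-}=\sum_ne\big((\PP^2)^{[n]}\big)q^n=\phi^{-3}.$$
Both $(\nu_+,\nu_-)=(3,0)$ and $(4,1)$ occur. Therefore $\mathsf A_\pm=\phi^{\mp1}$.

\emph{Comparison.} By the exponential formula, the multiplicity just computed is
$$\prod_c n_c!\,A_{\epsilon(c)}(n_c)=\prod_c\ \sum_{\Pi_c}\ \prod_{J\in\Pi_c}\epsilon(c)\,\kappa_{|J|},$$
where $\Pi_c$ runs over the partitions of $\{j:c_j=c\}$. The localized class $\e$ restricts to the cycle $\sum_c\epsilon(c)[c]$ on $X\times\{t\}$. So the right side is the multiplicity of $\sum_\Pi\prod_J\kappa_{|J|}\e_J$.
\end{proof}

\subsection{Conclusion}

The variety $V$ attached to $(\beta,n)$ dominates $P$. By \eqref{purity}, the identities \eqref{grr} hold on all of $X\times V$, with $b=b_\beta$. Write $y^{(j)}$ for the class $y$ on the $j$-th factor of $X^n$. Then
$$\pi_*(x\,\m_2-y\,\m_3)=f^*\Big(\pi_*\big(x\,i_*b_\beta-\tfrac12y\,i_*(b_\beta^2)-y\,\e/24\big)+\sum_{j=1}^ny^{(j)}\Big).$$
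By Proposition \ref{horizontal} and the exponential formula, integrating along $X^n$ gives the following identity in the cohomology of $T$:
\begin{align*}
\sum_{n\ge0}\frac{q^n}{n!}\int_{X^n}e^{\sum_jy^{(j)}}f_*0^![C_{\beta,n}]
&=\exp\sum_{m\ge1}\frac{\kappa_mq^m}{m!}\,\pi_*(\e\,e^{my})\\
&=\exp\pi_*\big(-\e\log\phi(qe^y)\big).
\end{align*}
The remaining factor $q^{-\delta/24}\exp\pi_*(-y\,\e/24)$ changes $\phi$ into $\eta$. Together with \eqref{split}, \eqref{exponent}, \eqref{cover} and Proposition \ref{vertical}, this proves the formula.

Now expand using \eqref{taylor}, and recall that $b_\beta$ is linear in $\bar\beta$. A coefficient of degree $r$ in the $x_j$ and $s$ in the $y_j$ is a finite sum of terms
$$\eta^{-\delta}\cdot g\cdot\sum_{\beta\in\Lambda_\gamma}\Phi(\bar\beta)\,q^{-\bar\beta^2/2}.$$
Here, for some $0\le s'\le s$, the form $g$ is quasimodular of weight $2(s-s')$ and $\Phi$ is a homogeneous polynomial of degree $r+2s'$. The classes $\bar\beta$ run, with constant finite multiplicity, through a rational translate of a lattice in the definite space $\Lambda$.

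A theta series with a harmonic coefficient of degree $m$ is a modular form of weight $\frac12\dim\Lambda+m$ \cite[Section 2]{S}. The polynomial $\Phi$ is a sum of harmonic polynomials times powers of $-\bar\beta^2/2$. Multiplication by $-\bar\beta^2/2$ acts on the series as $D$, which preserves quasimodularity and raises the weight by $2$. This finishes the proof of Theorem \ref{main}. \qed

\section{Examples}

\begin{example}[The quadric threefold]
Let $X\subset\PP^4$ be a nonsingular quadric, $L=h$ and $P=|L|=\PP^4$. The singular members are cones. The rulings define the double cover $T\to P$, whose ramification divisor has class $H$. Let $e_1,e_2$ be the classes of the rulings. Then $\bar\beta=j(e_1-e_2)$, with $j\in\Z$ or $j\in\frac12+\Z$ according to the parity of $\beta\cdot h$. Write $b_\beta=jb$.

The rulings give two line subbundles of $T_{\D/P}$ on $\D_T^\circ$, with classes $A$ and $A'$. They coincide along the ramification divisor. Hence $A-A'=2b$ and $A+A'=c_1-H$, where
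$$c_1=2h-H,\qquad c_2=2h^2-hH+H^2$$
are the Chern classes of $T_{\D/P}$. Adding the relations $(2A-c_1)^2=(2A'-c_1)^2=c_1^2-4c_2$ gives $b^2=-h^2-H^2$. So $\DT_{P,\gamma}(0,y,z;q)$ equals
$$\sum_jq^{j^2}\int_{\PP^4}e^{zH}\exp\pi_*\Big((h+H)\Big[\tfrac{j^2}2(h^2+H^2)\,y-(5h^2+2hH+H^2)\log\eta(qe^y)\Big]\Big).$$
The insertion $H^4$ gives $\eta^{-10}\sum_jq^{j^2}$, the case treated in \cite{GS}. The insertion $-H^3\pi_*(h\,\m_3)$ gives $\eta^{-10}\sum_j\big(j^2-\frac7{12}E_2\big)q^{j^2}$.
\end{example}

\begin{example}[The cubic threefold]
Let $X\subset\PP^4$ be any nonsingular cubic, $L=h$ and $P=|L|=\PP^4$. All members are normal. They are rational except for cones over plane cubics, which do not occur in codimension one. So Assumption \ref{A2} holds. Here $\delta=15$, and the vanishing lattice is $E_6$, with norm $Q(\lambda)=-\lambda^2$.

Let $\vartheta\in H^2(\M)$ be the pullback of the principal polarization of the intermediate Jacobian under the Abel--Jacobi map. It is quadratic in the classes $\pi_*(\alpha\m_2)$ with $\alpha\in H^3(X)$. Theorem \ref{main} gives
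$$\sum_\xi q^{-\pi_*\m_3}\int_{[\M]^{vir}}\vartheta^jH^{4-j}=\eta^{-15}\sum_{\beta\in\Lambda_\gamma}\Phi_j(\bar\beta)\,q^{Q(\bar\beta)/2},$$
where $\Phi_j$ is homogeneous of degree $2j$ and invariant under the monodromy group $W(E_6)$. Let $p_m(\lambda)=\sum_l(\lambda\cdot l)^m$, summed over the $27$ lines. Then $\Phi_0=1$ and
$$\Phi_1=\tfrac56Q,\quad\Phi_2=\tfrac5{12}Q^2,\quad\Phi_3=\tfrac{11}{24}Q^3-\tfrac16p_6,\quad\Phi_4=\tfrac{11}{16}Q^4-\tfrac{22}{45}Qp_6+\tfrac15p_8 .$$

Indeed, the invariants of degrees $2,4,6,8$ form spaces of dimensions $1,1,2,3$, and the following values determine the coefficients.
\begin{itemize}
\item A root has $(Q,p_6,p_8)=(2,12,12)$. The $72$-sheeted cover of $P$ given by the roots is birational to the theta divisor, and its map to $P$ is the Gauss map \cite[Section 13]{CG}. That map has a single base point \cite{B}. So $\Phi_j=5!/72$ for $1\le j\le4$.
\item A line has $(Q,p_6,p_8)=(\frac43,\frac{176}{27},\frac{7568}{729})$. The Abel--Jacobi map factors through the Fano surface, so $\Phi_3=\Phi_4=0$.
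\item The difference of two incident lines has $(Q,p_6,p_8)=(4,144,528)$. Incident pairs form a threefold, so $\Phi_4=0$.
\end{itemize}
As a check, at a line we find $27\Phi_2=20$. This is the known degree of $\vartheta^2$ on the Fano surface.
\end{example}

\begin{example}[The fourth Chern character]\label{ex:ch4}
Let $X=\PP^3$ and $L=h$. Let $P$ be the pencil spanned by two coordinate planes, and take $\gamma=-L^2/2$. Then $\M_P=\Hilb^n(\D/P)$ and $\delta=7$. By Grothendieck--Riemann--Roch, $\pi_*\m_4$ differs from $-c_1(\OO^{[n]})$ by a primary insertion.

Put $G_j=\sum_{m>0}m^{j-1}q^m/(1-q^m)$. Consider $\CC^2$ with tangent weights $t_1,t_2$, and the tangent bundles of its Hilbert schemes twisted by a weight $\mu$. By \cite[Corollary 3]{CO}, inserting $c_1(\OO^{[n]})$ multiplies the generating series of their Euler classes by
$$\tfrac12(G_2-G_3)\,\frac{(t_1+t_2)(t_1+\mu)(t_2+\mu)}{t_1t_2}.$$
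Since $\int_\D c_1(T_{\D/P})\,c_2(\TT)=20$, torus localization gives
$$\sum_nq^{n-7/24}\int_{[\M_P]^{vir}}c_1(\OO^{[n]})=10\,(G_2-G_3)\,\eta^{-7}.$$
The Mellin transform of $G_3(e^{-t})$ is $\Gamma(s)\zeta(s)\zeta(s-2)$. So its expansion at $t=0$ contains every odd positive power of $t$. The expansion of a quasimodular form contains only finitely many powers. Thus $\eta^7$ times the series of $\pi_*\m_4$ is not a sum of quasimodular forms.
\end{example}

\begin{example}[A reducible member]\label{ex:red}
Let $X$ be the blow up of $\PP^3$ at a point, with exceptional divisor $E$. Let $L$ be the pullback of the hyperplane class, and let $h=3L-2E$. The reducible members of $|L|=\PP^3$ are the surfaces $E\cup R$, where $R$ is the proper transform of a plane through the point. Put $\Gamma=E\cap R$. Let $l\subset R$ be a ruling, and fix the Chern character of the ideal sheaf $I_{l/E\cup R}$.

The slope $(\ch_2-K_X\ch_1/2)h/(\ch_1h^2)$ of this sheaf is $7/18$. Since $Eh^2=4$ and $Rh^2=5$, the coprimality condition of \cite{GS} holds, as do the other hypotheses there. We have $\gamma+L^2/2=-[l]$ and $l\cdot E=1$, while the nonsingular members miss $E$. Hence $\Lambda_\gamma=\emptyset$. If Theorem \ref{main} held without Assumption \ref{A2}, all primary invariants would vanish. We show that one does not.

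Any $F\in\M$ is supported on some $E\cup R$. Let $F'$ be its largest subsheaf supported on $E$, and $F''$ its largest pure quotient supported on $E$. Then $F''(-1)\subset F'\subset F''$. The slope of $\OO_E(j)$ is $(2j+3)/4$, so stability holds exactly when $F'$ has degree $-1$ and $F''$ has degree $0$. The map $\Pic(R)\to H^4(X)$ is injective. Comparing $\ch_2$ and then $\ch_3$ therefore gives $F'=\OO_E(-1)$ and $F/F'=\OO_R(-l)$.

Now $\Ext^1(\OO_R(-l),\OO_E(-1))=H^0(\OO_\Gamma(1))$. The nonsplit extensions are the ideals of the rulings of $R$, the extension class vanishing at $l\cap\Gamma$. So the flag threefold of pairs $l\subset R$ maps bijectively to $\M$. Thus $\M$ has the expected dimension $3$, and $[\M]^{vir}$ is a positive multiple of the class of this threefold.

The class $H^2$ cuts out the $\PP^1$ of rulings of one surface $R$. Since $L\cdot\Gamma=0$, the degree of $\pi_*([\Gamma]\,\m_2)$ on this $\PP^1$ is $-\Gamma\cdot R=-1$. Therefore
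$$\int_{[\M]^{vir}}H^2\,\pi_*([\Gamma]\,\m_2)<0 .$$
So the theorem fails for a general pencil in $|L|$, which has exactly one singular member.
\end{example}

\end{document}
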